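# Linear Bernoulli factories from two coupled random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We simulate a $Cp$-coin from a $p$-coin, given $Cp\le 1-\epsilon$, with at most $2(C-1+\epsilon)/\epsilon$ expected flips. This is within a factor $2$ of optimal for all $C>1$ and all $\epsilon$. The best previous bound had leading term $5.53\,C/\epsilon$. As $\epsilon\to0$, we locate the optimal worst-case cost between $1.514$ and $1.657$ times $(C-1)/\epsilon$. In particular, the Cramér–Rao bound is not attainable. We also give a factory that is optimal at every $p$ simultaneously, up to an absolute constant. At fixed $p$ its cost is logarithmic in $1/\epsilon$, with the optimal leading constant.

## 1. Problem and results

Fix $C>1$ and $0<\epsilon<1$, and write
$$p_*=\frac{1-\epsilon}{C},\qquad q_*=1-p_*,\qquad q=1-p,\qquad a=\frac{C-1}{\epsilon}.$$
A *factory* reads independent flips of a coin of unknown bias $p$, stops after $T$ flips, and outputs $Y\in\{0,1\}$. For every $p\in[0,p_*]$ it must stop almost surely and satisfy $P_p(Y=1)=Cp$. As in earlier work, auxiliary randomness and arithmetic are free. Let
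$$V(C,\epsilon)=\inf_{\text{factories}}\ \sup_{0\le p\le p_*}E_pT .$$

### Previous results

Keane and O'Brien [5] proved that factories exist, and Nacu and Peres [6] constructed ones for which $T$ has exponential tails. Huber [1] proved $V\le 9.5\,C/\epsilon$. In [2] he lowered the constant to $7.57$ and asked for the best constants in the upper and lower bounds. The best leading constant I know of is in his bound $5.53\,C(1+1/\epsilon)$ [3]. For fixed $C$ and $p<1/C$, the algorithms of [1] and [3] use order $1/\epsilon$ flips, because a counter must reach that order before they can output $0$.

The best lower bound I know of is the Cramér–Rao bound $E_pT\ge C(1-p)/(1-Cp)$. It was conjectured in [2] and proved by Mendo [4] for factories with exponential tails. It tends to $1+a$ as $p\uparrow p_*$.

### New results

**Algorithm 1.**

1. Flip the coin. On heads, output $1$. Otherwise set $y=ap_*$ and $z=y+1$.
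2. If $y\le p_*$, output $0$ with probability $1-\dfrac{y}{p_*(y+q_*)}$.
3. Flip the coin to get $I\in\{0,1\}$. Independently draw $J\sim\mathrm{Bern}\big(p_*(z+q_*)/z\big)$. Set $y\leftarrow y+I-p_*$ and $z\leftarrow z+J-p_*$.
4. If $y\le0$, output $0$. If $y=z$, output $1$. Otherwise go to step 2.

**Theorem 1.** *For all $C$ and $\epsilon$, Algorithm 1 is a factory with $E_pT\le 2+(2-\epsilon)a$ on $[0,p_*]$. Moreover,*
$$1+a\ \le\ V(C,\epsilon)\ \le\ 2(1+a)\ \le\ 2C/\epsilon .$$

For $C=2$ and $\epsilon=0.2$, Algorithm 1 uses at most $11$ flips on average. The experimental mean reported in [1] is $28$.

**Theorem 2.** *For every fixed $C>1$,*
$$\frac{53}{35}\ \le\ \liminf_{\epsilon\to0}\frac{V(C,\epsilon)}{a}\ \le\ \limsup_{\epsilon\to0}\frac{V(C,\epsilon)}{a}\ \le\ \frac{53}{32}.$$

These bounds differ by less than $10\%$. I do not determine the exact constant or prove that the limit exists.

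Let $D(u\|w)=u\log\frac uw+(1-u)\log\frac{1-u}{1-w}$. For $0<p<p_*$ put
$$\Lambda(p)=\frac{D(Cp\,\|\,1-\epsilon)}{D(p\,\|\,p_*)},\qquad x=1-Cp,\qquad t=\frac{x}{\epsilon}.$$
Every factory has $E_pT\ge\Lambda(p)$. This is Wald's bound for sequential tests [7], and we rederive it in Section 4. One factory matches it at all $p$.

**Theorem 3.** *For every $\eta>0$ there are a constant $K_\eta$ and a function $R_\eta$, with $R_\eta(t)\to1$ as $t\to\infty$, such that the following holds. For all $C$ and $\epsilon$ there is an explicit factory satisfying, for all $0<p<p_*$:*

1. *$E_pT\le 2+2(1+\eta)a$;*
2. *$E_pT\le K_\eta\Lambda(p)$;*
3. *$E_pT\le 1+R_\eta(t)\Lambda(p)$ whenever $t\ge2$.*

*In particular, for fixed $C$ and $0<p<1/C$, these factories have*
$$E_pT\sim\frac{1-Cp}{D(p\,\|\,1/C)}\,\log\frac1\epsilon\qquad(\epsilon\to0),$$
*and no family of factories has a smaller leading constant.*

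The initial flip, and the idea of tracking the remaining target probability as a martingale, come from [1]. We also use three classical tools: Doob's $h$-transform, reflection coupling [8], and mixtures of likelihood ratios [9].

## 2. A family of factories

Put $v=p_*q_*$, $b=ap_*$, and $\rho(r)=\dfrac{r\,q_*}{(1-r)p_*}$. Direct calculation gives
$$1+b=\frac{q_*}{\epsilon},\qquad \frac{b+p_*}{1+b}=1-\epsilon,\qquad \frac{b}{1+b}\,\rho(r)=\frac{(C-1)r}{1-r}. \tag{1}$$
A member of the family is specified by a function $h$ and a rule for choosing steps.

### The function $h$

Choose finitely many points $r_\nu\in(0,p_*)$, possibly none, and weights $w_\nu>0$. For integers $n,k\ge0$ define
$$L_\nu(n,k)=\rho(r_\nu)^k\Big(\frac{1-r_\nu}{q_*}\Big)^n,\qquad y_0=b+\sum_\nu w_\nu\big[1+b(1-\rho(r_\nu))\big],$$
$$h_n(k)=y_0+k-np_*-\sum_\nu w_\nu L_\nu(n,k).$$
The following properties are immediate.

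- **(H1)** $h_n(k)=p_*h_{n+1}(k+1)+q_*h_{n+1}(k)$.
- **(H2)** The slope $\nabla_n(k)=h_n(k+1)-h_n(k)$ is at least $1$ and is nonincreasing in $k$. Also $h_n(k)\le y_0+k-np_*$.
- **(H3)** $h_0(0)=b\nabla_0(0)>0$, so $h_0(0)/h_0(1)=b/(1+b)$.

For a step length $m\geq 1$, let $\beta_r$ denote the $\mathrm{Bin}(m,r)$ mass function. If $h_{n+m}(k)>0$, then (H1) and (H2) show that
$$\mu_k(i)=\beta_{p_*}(i)\,\frac{h_{n+m}(k+i)}{h_n(k)},\qquad 0\le i\le m,$$
is a probability distribution with full support. We suppress its dependence on $n$ and $m$.

### The algorithm

Flip once and output $1$ on heads. On tails, start a chain at $(n,k,g)=(0,0,1)$. Here $n$ counts the subsequent flips, $k$ counts their heads, and $g$ is an auxiliary counter. Every state satisfies $k\le g$ and $h_n(k)>0$.

When $k=g$, output $1$. Otherwise take one of the following steps.

**Interior step**, used when $h_{n+1}(k)>0$. As a function of the state, choose:

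- a length $m\le g-k$ with $h_{n+m}(k)>0$ (the choice $m=1$ is always allowed);
- a coupling $\pi$ of $\mu_k$ and $\mu_g$, either the product coupling or the *antithetic* coupling.

The antithetic coupling evaluates the two quantile functions at $U$ and $1-U$, for a uniform variable $U$. Flip the coin $m$ times and let $I$ be the number of heads. Draw $J$ from $\pi(\cdot\mid I)$ and move to $(n+m,k+I,g+J)$.

**Boundary step**, used when $h_{n+1}(k)\le0$. Here $m=1$. Continue with probability $h_n(k)/(p_*h_{n+1}(k+1))$, which lies in $(0,1]$ by (H1), and otherwise output $0$. If continuing, flip the coin and output $0$ on tails. On heads, set $I=1$, draw $J\sim\mu_g$, and move to $(n+1,k+1,g+J)$. The law $\mu_g$ is defined because $h_{n+1}(g)\ge h_{n+1}(k+1)>0$.

We use the centered positions and increments
$$y=y_0+k-np_*,\qquad z=y_0+g-np_*,\qquad \xi=I-mp_*,\qquad \zeta=J-mp_* .$$
Every state has $0<y\le z$. Algorithm 1 is the case with no points $r_\nu$, all lengths equal to $1$, and product couplings.

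## 3. Correctness and the uniform bound

Until the end of Proposition 7, assume $0<p<p_*$. Write $\delta=p_*-p$ and $\rho=\rho(p)$, so that $1-\rho=\delta/(p_*q)$. The symbols $P$ and $E$ without subscripts refer to the chain started at $(0,0,1)$, and $\Delta$ denotes the change in one step from a given state.

We repeatedly use the standard drift bound. If a nonnegative function of the state decreases in expectation by at least a nonnegative cost at each step, then its initial value bounds the expected total cost.

Define
$$F(n,k,g)=\frac{h_n(k)}{h_n(g)}\,\rho^{\,g-k}\in(0,1],$$
and set $F=0$ after output $0$. On output $1$ we have $F=1$. By (1) and (H3), the initial value is $F_0=(C-1)p/q$.

The analysis uses a second chain, with law $\widetilde P$, in which the $p$-coin drives $g$ instead of $k$. At every step it draws $J\sim\beta_p$. At an interior step it then draws $I\sim\pi(\cdot\mid J)$, and at a boundary step it sets $I=1$. It stops only when $k=g$.

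**Lemma 4.** *For every transition $S\to S'$ that does not output $0$,*
$$P(S\to S')\,F(S')=F(S)\,\widetilde P(S\to S'). \tag{2}$$
*In particular, $F$ is a martingale under $P$.*

*Proof.* We have $\beta_p(i)/\beta_{p_*}(i)=(q/q_*)^m\rho^i$. So the probabilities of the increments $(i,j)$ under $P$ and $\widetilde P$ are, respectively,
$$\pi(i,j)\Big(\frac q{q_*}\Big)^m\rho^i\frac{h_n(k)}{h_{n+m}(k+i)}\qquad\text{and}\qquad \pi(i,j)\Big(\frac q{q_*}\Big)^m\rho^j\frac{h_n(g)}{h_{n+m}(g+j)}.$$
These formulas also hold at a boundary step, with $i=1$ and $\pi(1,j)=\mu_g(j)$. The second is $F(S')/F(S)$ times the first, which proves (2). Summing (2) over $S'$ gives the martingale property. ∎

**Lemma 5.** *(a) Suppose $h_{n+m}(k)>0$. If $Z\sim\beta_{p_*}$ and $\varphi$ is nondecreasing, then*
$$\sum_i\mu_k(i)\varphi(i)\ \ge\ E\varphi(Z)+\frac{\operatorname{Cov}(\varphi(Z),Z)}{y}\ \ge\ E\varphi(Z).$$
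*The same holds with $(g,z)$ in place of $(k,y)$.*

*(b) Under $\widetilde P$, the law of $I$ in an interior step stochastically dominates $\mu_k$. In every step, $\widetilde E\xi\ge0$ and $\widetilde E\zeta=-m\delta$.*

*Proof.* (a) The left side equals $E\varphi(Z)+\operatorname{Cov}(\varphi(Z),h_{n+m}(k+Z))/h_n(k)$. Two nondecreasing functions of $Z$ have nonnegative covariance. By (H2), $h_{n+m}(k+i)-i$ is nondecreasing in $i$, and $0<h_n(k)\le y$. The claim follows.

(b) For both couplings, $\pi(\cdot\mid J=j)$ is stochastically nonincreasing in $j$. By (a), $\mu_g$ dominates $\beta_{p_*}$, which dominates $\beta_p$. So replacing $J\sim\mu_g$ by $J\sim\beta_p$ stochastically increases $I$. Part (a) then gives $\widetilde E\xi\ge0$. At a boundary step, $\xi=q_*>0$. The mean of $\zeta$ is immediate. ∎

Let $N$ be the sum of the lengths of all interior steps.

**Lemma 6.** $\displaystyle E_pT\le 2+\frac{y_0}{p_*}+(C-1)p\,\widetilde EN.$

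*Proof.* Consider the nonnegative function
$$\Phi=h_n(k)\big(1-\rho^{g-k}\big)=h_n(k)-F\,h_n(g),$$
set to $0$ after output $0$.

For an interior step, couple $Z\sim\beta_{p_*}$ and $Z'\sim\beta_p$ so that $Z'\le Z$, and put
$$e(k)=E\big[h_{n+m}(k+Z)-h_{n+m}(k+Z')\big].$$
By (H2), $e(k)\ge e(g)\ge m\delta$. By (H1) and (2),
$$E\Delta\Phi=-e(k)+F\,e(g)\le-m\delta(1-F).$$

For a boundary step, the expected next value of $h_n(k)$, counted as $0$ on output $0$, is $(p/p_*)h_n(k)$. Also,
$$\widetilde E\,h_{n+1}(g+J)=p\,h_{n+1}(g+1)+q\,h_{n+1}(g)\ge (p/p_*)\,h_n(g),$$
because $q\ge pq_*/p_*$ and $h_{n+1}(g)>0$. By (2), the expected next value of $\Phi$ is at most $(p/p_*)\Phi\le\Phi$.

Initially $\Phi\le y_0\delta/(p_*q)$. With $F$ evaluated at the start of each step, the drift bound gives
$$E\sum_{\text{interior}}m(1-F)\le\frac{y_0}{p_*q}.$$
Multiplying (2) along paths gives $E\sum_{\text{interior}}mF=F_0\widetilde EN$. Each boundary step ends the run with probability at least $q$, so the expected number of boundary steps is at most $1/q$. The chain is started with probability $q$, and therefore
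$$E_pT\le 1+q\Big(\frac1q+\frac{y_0}{p_*q}+F_0\widetilde EN\Big).$$
Since $qF_0=(C-1)p$, this is the claim. ∎

**Proposition 7.** *Every member of the family is a factory, and $E_pT\le2+(2-\epsilon)\,y_0/p_*$ for all $p\in[0,p_*]$.*

*Proof.* Let $Q(u)=u^2-(q_*-p_*)u$. Then $Q(u+1)-Q(u)=2(u+p_*)>0$ for $u>0$. Since $z-y$ is a nonnegative integer, $Q(z)-Q(y)\ge0$ at every state.

Using $pq=v-(q_*-p_*)\delta-\delta^2$ and $z>m$, we find that in every step
$$\widetilde E\Delta Q(z)=mv-m\delta\big(2z-(m-1)\delta\big)\le mv-2m\delta p_* .$$

Consider an interior step. The function $\varphi(i)=Q(y+i-mp_*)$ is increasing, because $y-mp_*\ge h_{n+m}(k)>0$. The third central moment of $Z\sim\beta_{p_*}$ is $mv(q_*-p_*)$, so
$$E\varphi(Z)=Q(y)+mv,\qquad \operatorname{Cov}(\varphi(Z),Z)=2ymv .$$
Lemma 5 gives $\widetilde E\Delta Q(y)\ge3mv$. Hence
$$\widetilde E\Delta\big(Q(z)-Q(y)\big)\le-2m(v+\delta p_*)=-2m\,p_*q .$$

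In a boundary step, $\Delta Q(y)=v+2yq_*\ge v$, so the drift of $Q(z)-Q(y)$ is nonpositive.

Initially $Q(z)-Q(y)=2(y_0+p_*)$, so $\widetilde EN\le(y_0+p_*)/(p_*q)$. By (1) and $y_0\ge b$,
$$(C-1)p\,\widetilde EN\le\frac b{1+b}\cdot\frac{y_0+p_*}{p_*}\le\frac{y_0}{p_*}\cdot\frac{b+p_*}{1+b}=(1-\epsilon)\frac{y_0}{p_*}.$$
Lemma 6 now gives the cost bound, and hence almost sure termination. Optional stopping for the bounded martingale $F$ gives
$$P_p(Y=1)=p+qF_0=Cp .$$

It remains to treat $p\in\{0,p_*\}$. For each $n$, both $E_p\min(T,n)$ and $P_p(T\le n,Y=1)$ are polynomials in $p$. So the cost bound, call it $M$, extends to the endpoints. The inequality $|P_p(T\le n,Y=1)-Cp|\le M/n$ extends as well. Let $n\to\infty$. ∎

Taking $y_0=b=ap_*$ proves the upper bounds in Theorem 1.

## 4. Lower bounds

Take any factory and any $p\in(0,p_*)$ with $E_pT<\infty$. Let $H$ be the number of heads it sees, and set
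$$T_i=E_p[T\mid Y=i],\qquad H_i=E_p[H\mid Y=i].$$
For every $r\in(0,1)$, including $r>p_*$, define $f_i(r)=P_r(T<\infty,\ Y=i)$. Recall that $x=1-Cp$.

**Lemma 8.** *With $\ell(r)=\log\frac{rq}{p(1-r)}$, we have*
$$\log\frac{f_i(r)}{f_i(p)}\ \ge\ (H_i-pT_i)\,\ell(r)-T_i\,D(p\|r), \tag{3}$$
$$H_1-pT_1=q,\qquad H_0-pT_0=-\frac{Cpq}{x}, \tag{4}$$
$$xT_0\ \ge\ \frac{C-1}{x}+x. \tag{5}$$

*Proof.* Changing measure on each event $\{T=n,Y=i\}$ gives
$$\frac{f_i(r)}{f_i(p)}=E_p\Big[\Big(\frac rp\Big)^H\Big(\frac{1-r}{q}\Big)^{T-H}\ \Big|\ Y=i\Big].$$
By Jensen's inequality, the logarithm of this is at least $H_i\log\frac rp+(T_i-H_i)\log\frac{1-r}q$. This is (3).

Near $r=p$ we have $f_1(r)=Cr$ and $f_0(r)=1-Cr$, and (3) is an equality at $r=p$. So the first derivatives of its two sides agree there, which gives (4). Comparing second derivatives for $i=0$ gives
$$\frac{C^2}{x^2}\le\frac{H_0}{p^2}+\frac{T_0-H_0}{q^2}=\frac{T_0}{pq}-\frac{C(q-p)}{xpq}.$$
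Substituting $Cp=1-x$ and $Cq=C-1+x$ gives (5). ∎

### Wald's bound and the end of Theorem 1

Take $r=p_*$ in (3), multiply by $f_i(p)$, and sum over $i$. By (4) the terms containing $\ell$ cancel, leaving $E_pT\ge\Lambda(p)$.

Since $D(u\|w)=\int_u^w\frac{s-u}{s(1-s)}\,ds$, the ratio $\Lambda(p)$ is a weighted average over $s\in[p,p_*]$ of
$$\frac{C(1-s)}{1-Cs}=1+\frac{C-1}{1-Cs}.$$
Therefore
$$\Lambda(p)\ge1+\frac{C-1}{x}=1+\frac at . \tag{6}$$
Letting $p\uparrow p_*$ gives $V\ge1+a$. This completes the proof of Theorem 1.

### The lower bound in Theorem 2

The improvement comes from running the factory outside its promise, where it must still satisfy $f_0(r)+f_1(r)\le1$.

Fix $C$ and let $\epsilon\to0$. Implicit constants depend only on $C$. Choose $p$ so that $x=\epsilon+\epsilon^2$, and define $A,B\ge0$ by
$$xT_0=A\,\frac{C-1}{x},\qquad (1-x)T_1=B\,\frac{C-1}{x}.$$
Then $E_pT=(A+B)\,a/(1+\epsilon)$. By (5), $A\ge1$. We may assume $A+B\le2$, since otherwise there is nothing to prove.

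Take $r=p+sx/C$ with $s=7/4$. Taylor expansion gives
$$q\,\ell(r)=sx+O(x^2),\qquad \frac{Cpq}{x}\,\ell(r)=s+O(x),\qquad D(p\|r)=\frac{s^2x^2}{2(C-1)}\big(1+O(x)\big).$$
By (3) and (4),
$$1\ge f_1(r)+f_0(r)\ge(1-x)\Big(1+sx-\frac{s^2Bx}{2}\Big)+x\,e^{-s-s^2A/2}-O(x^2).$$
Rearranging,
$$A+B\ \ge\ A+\frac2{s^2}\Big(s-1+e^{-s-s^2A/2}\Big)-O(x).$$
The main term on the right is increasing in $A$. Using $A\ge1$ and $e^{-105/32}>3/80$, we get
$$A+B\ge1+\frac{32}{49}\Big(\frac34+\frac3{80}\Big)-O(x)=\frac{53}{35}-O(x).$$
This proves the lower bound. ∎

## 5. The upper bound in Theorem 2

Long antithetic steps make the two walks move nearly as mirror images, which reduces $\widetilde EN$. The argument works for every $h$ from Section 2.

Fix $C$ and assume $\epsilon\le1/2$, so that $p_*$ stays in a compact subset of $(0,1)$. Fix a small $\gamma>0$. We will choose a large integer $m$ and then a small $\tau\in(0,1/(2m))$, both depending only on $C$ and $\gamma$. It suffices to treat $0<p<p_*$, as in Proposition 7.

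**Step rule.** Take an antithetic step of length $m$, called a *block*, whenever
$$g-k\ge m\qquad\text{and}\qquad \nabla_{n+m}(k)\le\tau\,h_n(k). \tag{7}$$
Otherwise take a *single* step: a boundary step, or an interior step of length $1$ with the product coupling.

Under (7), the values $h_{n+m}(k+i)$, $0\le i\le m$, lie in an interval of length at most $m\tau h_n(k)$ containing their weighted mean $h_n(k)$. They are therefore positive, and the block is allowed. By (H2), the same statement holds at $g$. Thus, at a block,
$$\Big|\frac{\mu_k}{\beta_{p_*}}-1\Big|\le m\tau,\qquad \Big|\frac{\mu_g}{\beta_{p_*}}-1\Big|\le m\tau,\qquad z\ge y\ge h_n(k)\ge\frac1\tau . \tag{8}$$

### Step 1: there are few single steps

We show that under $\widetilde P$ the expected number of single steps is $O_{C,\gamma}(1)$.

When $g-k<m$, each step lowers $g-k$ with probability at least $p_*q\ge v$. From such a state the chain stops within $m$ steps with probability at least $v^m$. So the expected number of steps from such states is at most $mv^{-m}$.

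Now suppose the second condition in (7) fails. The slopes are positive and satisfy (H1), so $\nabla_{n+1}(k)\ge q_*^m\nabla_{n+m}(k)$. An interior single step therefore has
$$\widetilde E\xi=\frac{v\,\nabla_{n+1}(k)}{h_n(k)}\ge vq_*^m\tau .$$
A boundary step has $\xi=q_*$ and satisfies the same lower bound. By Lemma 5(b), $g-k$ is a nonnegative supermartingale starting at $1$, and at these steps its drift is at most $-vq_*^m\tau$. Their expected number is at most $1/(vq_*^m\tau)$.

### Step 2: a potential

On the convex cone $0<y\le z$, define
$$W(y,z)=\frac1{64}\Big(23z^2-29y^2+\frac{8y^3}{z}-\frac{2y^4}{z^2}\Big).$$
With $c=y/z\in(0,1]$, we have
$$64W_y=z(-58c+24c^2-8c^3)\le0,\qquad 64W_z=z(46-8c^3+4c^4)\ge0,$$
$$64W_{yy}=-58+48c-24c^2,\qquad 64W_{yz}=-24c^2+16c^3,\qquad 64W_{zz}=46+16c^3-12c^4 .$$
Since $W(z,z)=0$ and $W_y\le0$, we have $W\ge0$. The first, second and third derivatives of $W$ are $O(z)$, $O(1)$ and $O(1/z)$, respectively. In particular,
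$$W(y_0,y_0+1)=\tfrac{21}{32}\,y_0+O(1). \tag{9}$$
Substituting the derivatives gives
$$\tfrac12(W_{yy}+W_{zz})-W_{yz}+\Big(\frac1y+\frac1z\Big)W_y=-1-\frac{c}{32}\big(5-14c+8c^2+3c^3\big)\le-1. \tag{10}$$
For the last inequality, the tangent at $c=2/3$ gives $3c^3\ge4c-16/9$. Hence the cubic is at least $8c^2-10c+29/9\ge29/9-25/8>0$.

At a single step, the first-order Taylor terms of $W$ have nonpositive mean by Lemma 5(b). So $\widetilde E\Delta W$ is bounded above by an absolute constant.

### Step 3: the drift in a block

The expected new value of $W$ given $J=j$ is nondecreasing in $j$, because $W_z\ge0$, $W_y\le0$, and $I$ is stochastically nonincreasing in $j$. Hence
$$\widetilde E\Delta W\le\widehat E\Delta W,$$
where under $\widehat E$ we draw $J\sim\beta_{p_*}$ and then $I\sim\pi(\cdot\mid J)$.

We have $\widehat E\zeta=0$ and $\widehat E\zeta^2=mv$. We can choose $m$, and then $\tau$, so that also
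$$|\widehat E\xi^2-mv|\le\gamma mv,\qquad |\widehat E\xi\zeta+mv|\le\gamma mv . \tag{11}$$
To see this, first consider the antithetic coupling of two copies of $\beta_{p_*}$. By the central limit theorem and convergence of second moments, the standardized binomial quantile function converges in $L^2(0,1)$ to the standard normal quantile function. The convergence is uniform for $p_*$ in our compact set. By symmetry of the normal law, the correlation under this coupling tends to $-1$. Fix $m$ so that it is within $\gamma/2$ of $-1$.

For this $m$, each $\pi(i,j)$ is the length of the intersection of two intervals, whose endpoints depend continuously on the marginals. So, by (8), the law of $(I,J)$ under $\widehat E$ converges uniformly to the coupling just considered as $\tau\to0$. This proves (11).

We next bound $\widehat E\xi$. Let $\varphi(j)=E_\pi[\xi\mid J=j]$, which is nonincreasing. Apply Lemma 5(a) at $k$ to the identity function, and at $g$ to $-\varphi$:
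$$\frac{mv}{y}\le E_\pi\xi=\sum_j\mu_g(j)\varphi(j)\le\widehat E\xi+\frac{\widehat E\xi\zeta}{z}.$$
With (11), this gives
$$\widehat E\xi\ge mv\Big(\frac1y+\frac{1-\gamma}{z}\Big). \tag{12}$$

Now expand $W$ to second order. By (8), the $z$-coordinate is at least $1/(2\tau)$ along the segment joining the old and new positions. Using $W_y\le0$ and (10)–(12), we obtain an absolute constant $K$ such that
$$\widehat E\Delta W\le-mv(1-K\gamma)+Km^3\tau .$$
After decreasing $\tau$, every block satisfies $\widetilde E\Delta W\le-mv(1-2K\gamma)$. We take $\gamma<1/(2K)$.

### Step 4: conclusion

Sum the drifts of $W$. Step 1 controls the contribution of the single steps, and (9) gives
$$\widetilde EN\le\frac{21}{32}\cdot\frac{y_0}{(1-2K\gamma)\,v}+O_{C,\gamma}(1).$$
Since $(C-1)p\le(C-1)p_*\le q_*$, Lemma 6 yields
$$\sup_pE_pT\le\Big(1+\frac{21}{32(1-2K\gamma)}\Big)\frac{y_0}{p_*}+O_{C,\gamma}(1). \tag{13}$$
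Take no points $r_\nu$, so that $y_0/p_*=a$. Let $\epsilon\to0$ and then $\gamma\to0$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

For $\nu\ge1$, put $t_\nu=1+e^{\sqrt{\nu-1}}$ and $r_\nu=(1-t_\nu\epsilon)/C$. Keep the finitely many indices with $r_\nu>0$, and give them weights
$$w_\nu=\frac{\eta\,b}{\nu(\nu+1)\,\big[1+b(1-\rho(r_\nu))\big]}.$$
Use any step rule, for example length $1$ with product couplings. Since $y_0\le(1+\eta)b$, Proposition 7 gives correctness and part 1. When $t<2$, part 2 follows from part 1 and (6), with constant $4(1+\eta)$.

Assume now that $t\ge2$. We bound the cost separately on the two outputs.

**Output 1.** By Lemma 5(b), under $\widetilde P$ the gap $g-k$ has drift at most $-m\delta$ in each step of length $m$. So the expected total length of all steps under $\widetilde P$ is at most $1/\delta$. By (2), a path ending in output $1$ has $P$-probability $F_0$ times its $\widetilde P$-probability. Therefore
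$$E_p[T-1;\,Y=1]\le\frac{(C-1)p}{\delta}\le\frac{x}{D(p\|p_*)}. \tag{14}$$
The last step uses $D(p\|p_*)\le\delta^2/v$, $(C-1)p\le Cv$, and $C\delta\le x$.

**Output 0.** Choose $\nu=1+\lfloor\log^2(t-1)\rfloor$ and write $r=r_\nu$. Then $t_\nu\le t$, so $r\ge p>0$ and this index was kept. Moreover,
$$\frac{p_*-r}{p_*-p}=\frac{t_\nu-1}{t-1}\ge e^{\sqrt{\nu-1}-\sqrt\nu}\ge e^{-1/\sqrt\nu}.$$
The function $\psi(u)=p\log\frac u{p_*}+q\log\frac{1-u}{q_*}$ is concave, with $\psi(p_*)=0$ and $\psi(p)=D(p\|p_*)$. Hence
$$\psi(r)\ge e^{-1/\sqrt\nu}\,D(p\|p_*). \tag{15}$$

At every state of the chain, $L_\nu(n,k)\le y_0/w_\nu$. Indeed, if $k\le np_*$, this follows from $h_n(k)>0$. If $k>np_*$, then
$$\log L_\nu(n,k)=(k-np_*)\log\rho(r)-nD(p_*\|r)\le0,$$
while $y_0\ge w_\nu$.

Output $0$ occurs only at a boundary step, which then uses either no flip or one tail. A tail multiplies $L_\nu$ by $(1-r)/q_*>1$. By (1), $1+b(1-\rho(r))=q_*t_\nu/(1-r)$. So on $\{Y=0\}$,
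$$L_\nu(T-1,H)\le\frac{y_0}{w_\nu}\cdot\frac{1-r}{q_*}\le M_\eta(t),\qquad\text{where } M_\eta(t)=\Big(1+\frac1\eta\Big)\nu(\nu+1)\,t .$$
By (4) and $Cq\ge x$, we have $H_0\le p(T_0-1)$. Since $\log\rho(r)<0$, taking conditional expectations of logarithms gives
$$\log M_\eta(t)\ \ge\ H_0\log\rho(r)+(T_0-1)\log\frac{1-r}{q_*}\ \ge\ (T_0-1)\,\psi(r).$$
With (15), this gives
$$E_p[T-1;\,Y=0]=x(T_0-1)\le\frac{x\,e^{1/\sqrt\nu}\log M_\eta(t)}{D(p\|p_*)}. \tag{16}$$

**Comparison with $\Lambda$.** The inequality $u\log(u/w)\ge u-w$ gives
$$D(Cp\,\|\,1-\epsilon)\ge x\log t-(x-\epsilon)=x\,(\log t-1+1/t).$$
Adding (14) and (16), we obtain
$$E_pT\le1+R_\eta(t)\Lambda(p),\qquad R_\eta(t)=\frac{1+e^{1/\sqrt\nu}\log M_\eta(t)}{\log t-1+1/t}.$$
The function $R_\eta$ depends only on $\eta$ and $t$. It is bounded on $[2,\infty)$ and tends to $1$, because $\nu\to\infty$ and $\log M_\eta(t)=\log t+O_\eta(\log\log t)$. This proves part 3. Since $\Lambda\ge1$ by (6), it also completes part 2.

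Finally, fix $C$ and $0<p<1/C$ and let $\epsilon\to0$. Then $t\to\infty$ and
$$\Lambda(p)\sim\frac{(1-Cp)\log(1/\epsilon)}{D(p\,\|\,1/C)}.$$
Part 3 and Wald's bound give the last assertion of the theorem. ∎

**Remark.** Section 5 allows any $h$, and Section 6 allows any step rule, so the two constructions can be combined. By (13), for fixed $C$ and any $\theta>0$, a single factory can satisfy Theorem 3 (with $\eta$ small enough) and also have worst-case cost at most $(53/32+\theta)a+O_{C,\theta}(1)$.
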